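\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\laps}{(-\Delta)^{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Uniqueness of Self-Similar Solutions\\ for hydraulic fractures and\\
thin film equations of fractional type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radial self-similar solutions of the fractional thin film equation with mobility
$u^n$, a point source and a prescribed toughness at the free boundary. A transformation
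writes each profile as a positive superposition of Barenblatt profiles of the porous medium
equation with fractional pressure. We use it to prove that the plane hydraulic fracture
problem has exactly one self-similar solution for every toughness and every injection constant,
in the whole range $1\le n<4$. This answers two questions of Imbert and Mellet. We also prove
existence and uniqueness of the self-similar penny-shaped fractures. Finally, in every
dimension and for every order $0<s<1$, source-type solutions with $n>0$ exist if and only if
$n<2+1/s$, and they are unique.
\end{abstract}

\section{Introduction}

Two nonlocal evolution equations appear in this paper. The one we want to solve is the
fractional thin film equation with a point source,
\[
u_t=\nabla\cdot(u^n\nabla\laps u)+Q(t)\,\delta_0(x), \tag{TF}\label{TF}
\]
and the one that supplies the tools is the porous medium equation with fractional pressure,
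\[
v_t=\nabla\cdot(v\,\nabla(-\Delta)^{-\widetilde s}v). \tag{PM}\label{PM}
\]
In both of them $x\in\RN$ and $0<s,\widetilde s<1$, and $\laps$ is the Fourier multiplier
$|\xi|^{2s}$. Equation \eqref{TF} has order $2+2s$, so that no comparison principle is
available. For its weak solutions we refer to \cite{IM11,SV,DLST,ST}, and for \eqref{PM} to
\cite{CV,BIK}.

When $s=1/2$ and $n=3$, \eqref{TF} is the basic model of hydraulic fracturing. The unknown is
the opening of a crack into which a viscous fluid is pumped at rate $Q(t)$. The case $N=1$ is
the plane strain (KGD) fracture, and $N=2$ is the penny-shaped fracture. No fluid crosses the
edge of the crack, and near the edge $u\sim\kappa\,\mathrm{dist}^{\,s}$, where the toughness
$\kappa\ge0$ measures the resistance of the rock.

Self-similar solutions are the reference solutions of this problem. They were introduced by
Spence and Sharp \cite{SS} and have been computed by series expansions and numerical methods,
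see Adachi and Detournay \cite{AD} for $N=1$ and Savitski and Detournay \cite{SD} for $N=2$.
The basic mathematical questions are: (i) for which exponents they exist, (ii) whether the
toughness and the amount of fluid can both be prescribed, and (iii) whether these data
determine the solution. For the local equation ($s=1$) with no source and zero contact angle
the answers are due to Bernis, Peletier and Williams \cite{BPW} and Ferreira and Bernis
\cite{FB}. In the nonlocal case, Imbert and Mellet \cite{IM} constructed solutions for $N=1$,
$s=1/2$ and $1\le n<4$, and left (ii) and (iii) as open problems.

We solve both problems in that whole range of $n$. We also answer the three questions for
penny-shaped fractures, and for the solutions without source for all $N$ and $s$. For $n\ne1$
we know of no earlier uniqueness theorem, and of no earlier existence theorem when $N\ge2$ or
$s\ne1/2$.

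Our starting point is the idea of Stan, del Teso and V\'azquez \cite{STV}. A profile equation
in divergence form is integrated once and divided by the mobility, and the resulting identity
is used to connect its solutions with those of a different model. In \cite{STV} the models have
order less than two and one profile is a power of the other. Here a profile of \eqref{TF}
turns out to be a positive superposition of all the Barenblatt profiles of \eqref{PM}, with
$\widetilde s=1-s$, whose supports it contains. The equation becomes a first order relation for
the distribution function of the superposition, and two solutions can be compared in this new
unknown.

The results are stated in Section \ref{S2} and the correspondence is proved in Section
\ref{S3}. Section \ref{S4} deals with existence, and Sections \ref{S5} and \ref{S6} with
uniqueness. In Section \ref{S7} we transfer the results to a doubly nonlinear equation.

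\section{Preliminaries on the model. Main results}\label{S2}

\subsection{Self-similarity for \eqref{TF}}

Let the volume of fluid at time $t$ be $Vt^{\mu}$, with $V>0$ and $\mu\ge0$, so that
$Q(t)=\mu Vt^{\mu-1}$. The scaling of the equation leads to
\begin{equation}\label{ansatz}
u(x,t)=t^{\alpha}\Phi(y),\quad y=xt^{-\beta},\qquad
\beta=\frac{1+n\mu}{Nn+2+2s},\quad \alpha=\mu-N\beta,
\end{equation}
and to the profile equation
\begin{equation}\label{prof}
\nabla\cdot(\Phi^n\nabla P+\beta y\,\Phi)=\mu\,(\Phi-V\delta_0),\qquad P=\laps\Phi .
\end{equation}

\begin{defi}\label{def}
A \emph{profile} of radius $a>0$, volume $V>0$ and toughness $\kappa\ge0$ is a radial function
$\Phi\in C(\RN)$, positive in the ball $B_a$ and zero outside, such that
\[
\int\Phi\,dy=V,\qquad \lim_{|y|\uparrow a}\frac{\Phi(y)}{(a-|y|)^s}=\kappa ,
\]
the distribution $P$ is in $W^{1,1}_{loc}(B_a)$, the flux $\Phi^n\nabla P$ (extended by zero
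outside $B_a$) is integrable, and \eqref{prof} holds in $\mathcal D'(\RN)$.
\end{defi}

The last requirement contains the zero flux condition at the edge. For $N=1$, radial means
even. Three values of $\mu$ are of special interest.

\medskip
\noindent$\bullet$ \textbf{Source-type solutions, $\mu=0$.} The volume is conserved and the
initial datum is $V\delta_0$.

\noindent$\bullet$ \textbf{Constant injection rate, $\mu=1$.} For $s=1/2$ and $n=3$ the radius
grows like $t^{2/3}$ if $N=1$ and like $t^{4/9}$ if $N=2$.

\noindent$\bullet$ \textbf{Constant toughness, $\mu=\mu_*$.} The toughness of $u(\cdot,t)$ is
$\kappa t^{\alpha-s\beta}$. If $\kappa>0$, it is independent of time exactly when $\mu$ equals
\[
\mu_*=\frac{N+s}{2+2s-ns}.
\]
For $N=1$ and $s=1/2$ we have $\mu_*=3/(6-n)$, which is $1$ when $n=3$.

\subsection{Known results}

For $n=1$ and $\mu=\kappa=0$, Segatti and V\'azquez \cite{SV} found the explicit profile
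$(C_1-C_2|y|^2)_+^{1+s}$ in all dimensions. Its uniqueness is studied in \cite{SV,DV} by means
of a variational structure that is special to linear mobility. For nonlinear mobility the
following is known, see \cite[Theorem 1.1]{IM}.

\begin{teor}[Imbert and Mellet]
Let $N=1$, $s=1/2$ and $1\le n<4$. If $\mu=0$, there is a profile with $\kappa=0$ for every
$V>0$. If $\mu=\mu_*$, then for every $\kappa>0$ and $a>0$ there is a profile with toughness
$\kappa$, radius $a$ and some volume $V$.
\end{teor}

In \cite[Remark 1.2]{IM} they ask whether these profiles are unique, both for $\kappa=0$ and
for $\kappa>0$, and whether every injection constant $\mu_*V$ is attained for a given
$\kappa>0$. Our proofs do not rely on their theorem.

\subsection{Statement of the results}

Throughout the paper $0<s<1$ and one of the following holds:
\begin{equation}\label{H}
\mu=0,\ \ N\ge1,\ \ n>0;\qquad\text{or}\qquad \mu>0,\ \ N\in\{1,2\},\ \ n\ge1 .
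\end{equation}

\begin{teor}\label{ThE}
If $n<2+1/s$, there is a profile for every $V>0$ and every $\kappa\ge0$. If $n\ge2+1/s$, there
are no profiles.
\end{teor}

\begin{teor}\label{ThU}
For every $V>0$ and $\kappa\ge0$ there is exactly one profile in each of the following cases:

{\rm (i)} $N=1$, $s=1/2$, $1\le n<4$ and $0\le\mu\le\mu_*$;

{\rm (ii)} $N\in\{1,2\}$, $s=1/2$, $3\le n<4$ and any $\mu\ge0$;

{\rm (iii)} $N\in\{1,2\}$, $0<s<1$, $2\le n<2+1/s$ and $0\le\mu\le\mu_*$;

{\rm (iv)} $N\ge1$, $0<s<1$, $0<n<2+1/s$ and $\mu=0$.

\noindent The same is true if the radius is prescribed instead of the volume.
\end{teor}

\noindent{\sl Comments.} Case (i) answers the questions of \cite{IM}. Case (ii) contains the
physical model $n=3$ in both geometries, for all power laws of injection and with no
restriction on the size of the toughness. In particular it gives the viscosity-dominated
penny-shaped solution of \cite{SD}, which corresponds to $N=2$, $\mu=1$, $\kappa=0$. As
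$s\to1$, the range in (iv) becomes the range $0<n<3$ of \cite{BPW,FB}.

\section{Correspondence between the models}\label{S3}

\subsection{The integrated equation}

We identify radial functions with functions of $r=|y|$, and we put
\[
\gamma=\frac{2+2s}{n},\qquad c=\frac\mu\beta,\qquad b=N+2s,\qquad
\langle f,g\rangle=\int_0^\infty fg\,r^{N-1}dr .
\]
The number $c$ increases with $\mu$ and satisfies $0\le c<N+\gamma$. For $n<2+1/s$, the value
$\mu=\mu_*$ corresponds to $c=N+s$. We write $f\asymp g$ if $f/g$ lies between two positive
constants.

The vector field in \eqref{prof} is radial and vanishes for $r>a$. Hence one integration gives
\[
r^{N-1}(\Phi^nP'+\beta r\Phi)=-\mu\int_r^a\Phi(z)\,z^{N-1}dz,\qquad 0<r<a .
\]
We divide by the mobility and set $\Phi(y)=\beta^{1/n}a^{\gamma}U(y/a)$, $p=\laps U$. Then
$p\in C^1(0,1)$ and
\begin{equation}\label{int}
-rp'=\F[U]:=r^2U^{1-n}+c\,r^{2-N}M_U\,U^{-n},\qquad M_U(r)=\int_r^1U(z)\,z^{N-1}dz .
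\end{equation}
By \eqref{H}, $\F[U]$ is continuous on $[0,1)$ and positive on $(0,1)$. Conversely, suppose that
$\laps U$ agrees in $\mathcal D'(B_1)$ with a radial function $p$ that satisfies \eqref{int}.
Then $p'=O(r^{1-N})$ at the origin, $p\in W^{1,1}_{loc}(B_1)$ and
$U^n\nabla p=-yU-c\,y|y|^{-N}M_U$. Taking the divergence, we recover \eqref{prof}.

\subsection{Equivalence relation}

Up to a constant factor, the Barenblatt profiles of \eqref{PM} with $\widetilde s=1-s$ are
\[
\phi_\rho(y)=(\rho^2-|y|^2)_+^s,\qquad\rho>0,
\]
see \cite{BIK}. Let $\omega=\langle\phi_1,1\rangle$, so that
$\langle\phi_\rho,1\rangle=\omega\rho^b$, and let $q_\rho=\laps\phi_\rho=q_1(\cdot/\rho)$. We
recall in the Appendix that $q_\rho\in L^1(\RN)$, that $q_\rho$ equals a constant $A>0$ in
$B_\rho$, and that
\begin{equation}\label{pair}
\langle U,q_\rho\rangle=\langle\laps U,\phi_\rho\rangle
\end{equation}
if $U\in C_c(\RN)$ is radial and $\laps U$ is integrable in a neighbourhood of
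$\overline B_\rho$. In particular,
\begin{equation}\label{min}
\langle q_\rho,\phi_\sigma\rangle=A\omega\min(\rho,\sigma)^b .
\end{equation}

Let $d\pi=b\rho^{b-1}d\rho$, a probability measure on $(0,1)$. We define three operators that
preserve positivity:
\begin{align*}
Sk(r)&=\int_r^1k(\rho)\,\partial_\rho\phi_\rho(r)\,d\rho,\\
Tf(\rho)&=\frac{2s}{A\omega b}\int_0^1(1-z^2)^{s-1}z^{N-1}f(\rho z)\,dz,\\
\G f(r)&=\int_0^1\phi_\rho(r)\,Tf(\rho)\,\frac{d\rho}\rho .
\end{align*}
Fubini's theorem and the substitution $r=\rho z$ give
\begin{equation}\label{dual}
\langle f,Sk\rangle=A\omega\int_0^1k\,Tf\,d\pi
\end{equation}
for nonnegative $f$ and $k$, and hence whenever $\langle|f|,S|k|\rangle<\infty$. We also have
$S\mathbf 1_{(0,\sigma)}=\phi_\sigma$, and therefore $T1=1/A$.

\begin{teor}\label{ThT}
Let $K\ge0$ and let $f\ge0$ be continuous on $[0,1)$. For a radial function $U$ the following
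are equivalent:

{\rm (i)} $U\in C(\RN)$, $U=0$ outside $B_1$, $U/\phi_1\to K$ as $r\uparrow1$, and $\laps U=p$
in $\mathcal D'(B_1)$ for a radial function $p\in C^1(0,1)$ with $-rp'=f$.

{\rm (ii)} $Tf\in L^1(0,1)$ and $U=K\phi_1+\G f$.

\noindent In that case
\begin{equation}\label{rep}
U=\int\phi_\rho\,d\nu(\rho)=Sk,\qquad \nu=K\delta_1+Tf\,\frac{d\rho}{\rho},\qquad
k(\rho)=\nu([\rho,1]),
\end{equation}
so that $-\rho k'=Tf$ and $k(1)=K$.
\end{teor}

\noindent{\sl Comments.} For $s=1/2$ and $N\le2$, the relations $k=Tp$ and $U=Sk$ are the
classical Abel formulas for a pressurized crack, which go back to Sneddon \cite{Sn}. We give a
proof because we need them for all $s$ and $N$ and with no assumption on $p$ at the edge.

\begin{proof}
(1) Any $p$ with $-rp'=f$ is $O(|\log r|)$ at the origin, hence locally integrable in $B_1$.
Since $T$ commutes with dilations, $-\rho\,(Tp)'=Tf$.

We shall use the following fact twice. Let $\lambda$ be a signed measure, locally finite on
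$(0,1]$, with $\int\rho^Nd|\lambda|<\infty$, and let $g\in L^1_{loc}(B_1)$ be radial. Then
\begin{equation}\label{abel}
Tg(\rho)=\lambda([\rho,1])\ \text{ on }(0,1)\quad\Longrightarrow\quad
q:=\int q_\rho\,d\lambda(\rho)=g\ \text{ a.e. in }B_1 .
\end{equation}
Indeed, $q\in L^1(\RN)$ because $\|q_\rho\|_1=C\rho^N$. By \eqref{min} and \eqref{dual}, for
every $\sigma<1$,
\[
\langle q,\phi_\sigma\rangle=A\omega\int_0^\sigma\lambda([\rho,1])\,d\pi(\rho)
=\langle g,\phi_\sigma\rangle .
\]
Thus the convolution of $t_+^s$ with $t_+^{N/2-1}(q-g)(\sqrt t)$ vanishes for $t<1$. Convolving
with $t_+^{-s}$ and differentiating twice, we get $q=g$.

(2) Assume (ii). Tonelli's theorem gives \eqref{rep}. Since $Tf$ is bounded near $0$ and
$\phi_\rho\le\rho^{2s}$, the function $U$ is continuous. Moreover
$0\le\G f/\phi_1\le\int_r^1Tf\,d\rho/\rho\to0$ as $r\uparrow1$. Take $p$ with $-rp'=f$, and fix
the additive constant so that $Tp=k$. By \eqref{abel}, $\laps U=\int q_\rho\,d\nu$ equals $p$ in
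$B_1$.

(3) Assume (i) and put $k=Tp$, which is nonincreasing. By \eqref{pair} and \eqref{dual},
\begin{equation}\label{Psi}
\langle U,q_\rho\rangle=A\omega\int_0^\rho k\,d\pi,\qquad 0<\rho<1 .
\end{equation}
The left side equals $\rho^N\langle U(\rho\,\cdot),q_1\rangle$, so it is continuous at
$\rho=1$. As $k$ has one sign near $1$, it follows that $k\in L^1(\pi)$ and that \eqref{Psi}
also holds for $\rho=1$.

Let $g\in C_c^\infty(B_1)$ be radial, $j=Tg\in C^1[0,1]$ and $\lambda=j(1)\delta_1-j'd\rho$.
Since $U=0$ outside $B_1$, formulas \eqref{abel}, \eqref{Psi} and \eqref{dual} give
\[
\langle U,g\rangle=\int\langle U,q_\rho\rangle\,d\lambda(\rho)
=A\omega\int_0^1kj\,d\pi=\langle Sk,g\rangle .
\]
Hence $U=Sk$ a.e. Now $Sk(r)/\phi_1(r)$ is an average of the monotone function $k$ over
$(r,1)$, and so $k(1^-)=K$. Therefore $Tf=-\rho k'$ is integrable and $Sk=K\phi_1+\G f$. This
function is continuous, so it equals $U$ everywhere.
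\end{proof}

We conclude that the profiles of radius $a$ correspond to the solutions of
\[
U=K\phi_1+\G\F[U],\qquad K\ge0. \tag{P}\label{P}
\]
By a solution we mean a pair $(U,K)$ such that $U\in C[0,1]$, $U>0$ on $[0,1)$,
$T\F[U]\in L^1(0,1)$ and \eqref{P} holds. Every solution $U$ is decreasing. Its normalized
volume satisfies
\begin{equation}\label{vol}
\V[U]:=\omega^{-1}\langle U,1\rangle=\int_0^1k\,d\pi>K ,
\end{equation}
and the data of the profile are
\[
\kappa=2^s\beta^{1/n}a^{\gamma-s}K,\qquad
V=|\partial B_1|\,\omega\,\beta^{1/n}a^{N+\gamma}\,\V[U].
\]
Let $n<2+1/s$. Then $\gamma>s$, and we put
\[
\Lambda=\frac{N+\gamma}{\gamma-s}>1 .
\]
Prescribing $(\kappa,a)$ or $(\kappa,V)$ amounts to solving \eqref{P} under the constraint
\[
K=\chi\,\V[U]^{\tau}, \tag{C}\label{C}
\]
where $\chi\ge0$ is given. In the first case $\tau=0$. In the second one we eliminate $a$ and
find $\tau=1/\Lambda$ and $\chi=C\kappa V^{-1/\Lambda}$; the radius is then recovered from the
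formula for $V$.

\section{Existence and behaviour at the free boundary}\label{S4}

\begin{lem}\label{LG}
{\rm (i)} There is $c_0>0$ such that $\G[z^2\mathbf 1_{(r,1)}(z)](r)\ge c_0(1-r)^{1+2s}$ for
$1/2\le r<1$.

{\rm (ii)} Let $f_\ell=(1-r)^{-\ell}$ with $0\le\ell<1+s$, $\ell\ne s$. Then
$Tf_\ell\in L^1(0,1)$ and $\G f_\ell\le C(1-r)^{1+s-(\ell-s)_+}$. The functions $\G f$ with
$0\le f\le f_\ell$ are equicontinuous on $[0,1]$.

{\rm (iii)} If $f$ is continuous and positive on $(0,1)$, then $\G f\ge c_f(1-r)^{1+s}$ with
$c_f>0$.
\end{lem}

\begin{proof}
For $1/2\le r<\rho<1$ we have $(\rho-r)^s\le\phi_\rho(r)\le2^s(1-r)^s$. In (i), the image of
the function under $T$ is at least a constant times $\int_{r/\rho}^1(1-z)^{s-1}dz$, which is
larger than $(\rho-r)^s$. In (iii), $Tf$ has a positive lower bound on $[1/2,1)$ and $\G f$ is
nonincreasing. Both claims follow by integrating in $\rho$.

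In (ii), the inequality $1-\rho z\ge\max(1-\rho,1-z)$ gives
$Tf_\ell\le C(1-\rho)^{-(\ell-s)_+}$. This proves the bound for $r\ge1/2$, and for $r<1/2$ we
use $\phi_\rho\le\rho^{2s}$. Finally, each $\phi_\rho$ is nonincreasing, so
$|\G f(r)-\G f(r')|\le|\G f_\ell(r)-\G f_\ell(r')|$, and $\G f_\ell$ is continuous.
\end{proof}

The construction for $n\ge1$ follows the fixed point scheme of \cite{FB,IM}. The constraint
\eqref{C} is built into the map, which lets us prescribe $\kappa$ and $V$ at the same time.

\begin{proof}[Proof of Theorem \ref{ThE}]
(1) \emph{Nonexistence.} Let $n\ge1$ and let $U$ solve \eqref{P}. By \eqref{dual},
$\langle\F[U],\phi_1\rangle=A\omega\int T\F[U]\,d\pi<\infty$. Since $U\le C\phi_1$, we have
$\F[U]\phi_1\ge C^{1-n}r^2\phi_1^{2-n}$. Hence $s(n-2)<1$.

(2) \emph{The range $1\le n<2+1/s$.} Let $\chi\ge0$, $0\le\tau<1$ and $\ve>0$. For
$U\in C[0,1]$ nonnegative and nonincreasing, put
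\[
\F_\ve[U]=(U+\ve)^{1-n}\Big(r^2+c\,r^{2-N}\frac{M_U}{U+\ve}\Big),\qquad
\mathcal A_\ve U=\chi\V[U]^\tau\phi_1+\G\F_\ve[U].
\]
As $M_U\le U$, assumption \eqref{H} gives $\F_\ve[U]\le(1+c)(U+\ve)^{1-n}$. The map
$\mathcal A_\ve$ preserves this cone of functions and is continuous. It is compact by Lemma
\ref{LG}(ii), and $\|\mathcal A_\ve U\|_\infty\le C\|U\|_\infty^\tau+C\ve^{1-n}$. Schauder's
theorem, applied to a large ball of the cone, provides a fixed point $U_\ve$.

For $z>r$ we have $\F_\ve[U_\ve](z)\ge z^2(U_\ve(r)+\ve)^{1-n}$. Lemma \ref{LG}(i), together
with monotonicity for $r<1/2$, yields
\begin{equation}\label{low}
(U_\ve+\ve)^n\ge c_1(1-r)^{1+2s},\qquad \F_\ve[U_\ve]\le C(1-r)^{-\ell_0},\qquad
\ell_0=\frac{(1+2s)(n-1)}n ,
\end{equation}
with positive constants independent of $\ve$. The hypothesis $n<2+1/s$ says that $\ell_0<1+s$.
We apply Lemma \ref{LG}(ii) with $\max(\ell_0,s)<\ell<1+s$. It gives
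$\|U_\ve\|_\infty\le C\|U_\ve\|_\infty^\tau+C$, and then shows that the family $U_\ve$ is
bounded and equicontinuous. A subsequence converges uniformly as $\ve\to0$. By \eqref{low} and
dominated convergence, the limit is positive on $[0,1)$ and solves \eqref{P}, \eqref{C}.

(3) \emph{The range $0<n<1$, where $c=0$.} Let $w=(1-r)^s$ if $\chi>0$ and $w=(1-r)^{1+s}$ if
$\chi=0$. The set $\{U\in C[0,1):U\asymp w\}$ is complete for the distance
$\|\log(U_1/U_2)\|_\infty$. If $U$ is bounded, continuous and positive on $[0,1)$, then
$\G[r^2U^{1-n}]\asymp(1-r)^{1+s}$ by Lemma \ref{LG}. So this set contains all the solutions of
\eqref{P}, \eqref{C}, and it is invariant under
$U\mapsto\chi\V[U]^\tau\phi_1+\G[r^2U^{1-n}]$. The two terms are order preserving and
homogeneous of degrees $\tau$ and $1-n$. Hence the map is a contraction of ratio
$\max(\tau,1-n)$, and there is exactly one solution.
\end{proof}

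\begin{cor}\label{CorTip}
Let $n_*=(1+2s)/(1+s)$. Every solution of \eqref{P} with $K=0$ satisfies
\[
U\asymp(1-r)^{1+s}\quad\text{if }n<n_*,\qquad
U\asymp(1-r)^{(1+2s)/n}\quad\text{if }n_*<n<2+1/s .
\]
\end{cor}

\begin{proof}
For $n<1$ this was seen in step (3). For $n\ge1$, the proof of \eqref{low} applies to any
solution, with $\ve=0$. Now $\ell_0-s$ has the sign of $n-n_*$, and $1+2s-\ell_0=(1+2s)/n$.
The upper bounds follow from Lemma \ref{LG}(ii), and the lower bounds from Lemma \ref{LG}(iii)
and \eqref{low}.
\end{proof}

\noindent{\bf Remark.} For $s=1/2$ and $n=3$ the exponent is the value $2/3$ predicted in
\cite{SS,Des}. For $N=1$, $s=1/2$ and $\mu=0$, finer expansions are given in \cite{IM}.

\section{Uniqueness. The main estimate}\label{S5}

If $c=0$ and $n\ge1$, then $\F[U](r)$ is a nonincreasing function of $U(r)$, as it is for the
local equation in \cite{BPW,FB}. Injection destroys this property, because $\F[U]$ increases
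with $M_U$. We control the resulting term by a Hardy inequality whose weight is built from the
solutions themselves. Put
\[
\vartheta=\max\Big\{\frac{c^2}{4b(n-1)},\ \frac{c}{4n}\Big\}\quad\text{if }c>0,\ n>1;
\qquad \vartheta=0\quad\text{if }c=0,\ n\ge1 .
\]

\begin{teor}\label{ThM}
Let $n>1$, or $n=1$ and $c=0$. Let $(U_1,K_1)$ and $(U_2,K_2)$ solve \eqref{P}, and let
$k_1,k_2$ be the functions given by \eqref{rep}. Then
\begin{equation}\label{main}
(1-\vartheta)\int_0^1(k_1-k_2)^2\,d\pi\le(K_1-K_2)^2 .
\end{equation}
\end{teor}

\noindent{\sl Comments.} Identity \eqref{poh} below is a radial form of the Pohozaev identity
of Ros-Oton and Serra \cite{RS}. After the transformation it is an integration by parts in one
variable, and it remains valid for the unbounded pressures that occur here. The proof of the
Hardy inequality \eqref{hardy} is a Schur test.

\begin{proof}
Write $f_i=\F[U_i]$, $k=k_1-k_2$, $v=U_1-U_2=Sk$ and $m=M_{U_1}-M_{U_2}$.

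(1) \emph{The linear part.} Each $k_i$ is bounded near $1$ and is $O(|\log\rho|)$ near $0$.
Each $Tf_j$ is integrable and is bounded near $0$. So all the products
$\langle f_j,U_i\rangle$ are finite by \eqref{dual}, and
\begin{equation}\label{poh}
\langle f_1-f_2,v\rangle=-A\omega b\int_0^1kk'\rho^b\,d\rho
=\frac{A\omega b}2\Big(\int_0^1k^2d\pi-(K_1-K_2)^2\Big).
\end{equation}
If $c=0$, then $(f_1-f_2)v\le0$ and the proof is finished. From now on $c>0$ and $n>1$.

(2) \emph{The nonlinear part.} For $0\le\theta\le1$ let $W=\theta U_1+(1-\theta)U_2$ and
\[
D=(n-1)r^NW+ncM_W,\qquad E=r^NW+bM_W .
\]
Then $D\ge\min(n-1,nc/b)\,E$, which means that $c^2/(4D)\le b\vartheta/E$. For $0<r<1$ we
differentiate \eqref{int} in $\theta$ and maximize a quadratic polynomial in $v$:
\[
v\,\partial_\theta\F[W]=r^{2-N}W^{-n}\Big(c\,mv-\frac DWv^2\Big)
\le r^{2-N}W^{1-n}\,\frac{c^2m^2}{4D}.
\]
Therefore
\begin{equation}\label{nl}
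\langle f_1-f_2,v\rangle\le b\vartheta\int_0^1\!\!\int_0^1r\,W^{1-n}\,\frac{m^2}{E}\,dr\,d\theta .
\end{equation}

(3) \emph{A Hardy inequality.} We claim that, for every $\theta$,
\begin{equation}\label{hardy}
\int_0^1r\,W^{1-n}\,\frac{m^2}{E}\,dr\le\frac{A\omega}2\int_0^1k^2\,d\pi .
\end{equation}
Let $h=T[\theta f_1+(1-\theta)f_2]$. Equation \eqref{P}, the bound $f_i\ge r^2U_i^{1-n}$ and
the convexity of $x\mapsto x^{1-n}$ give
\begin{equation}\label{two}
W\ge\int_0^1\phi_\rho\,h(\rho)\,\frac{d\rho}\rho,\qquad h\ge T[r^2W^{1-n}]>0 .
\end{equation}
The function $M_\rho(r)=\int_r^\rho\phi_\rho(z)z^{N-1}dz$, $r<\rho$, is homogeneous of degree
$b$ in $(r,\rho)$. By Euler's identity,
$\rho\,\partial_\rho M_\rho=bM_\rho+r^N\phi_\rho$. So the first inequality in \eqref{two}
implies
\[
\int_r^1h\,\partial_\rho M_\rho(r)\,d\rho\le E(r).
\]
On the other hand, $m(r)=\int_r^1k\,\partial_\rho M_\rho(r)\,d\rho$. By the Cauchy--Schwarz
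inequality,
\[
\frac{m(r)^2}{E(r)}\le\int_r^1\frac{k^2}h\,\partial_\rho M_\rho(r)\,d\rho
=\int_r^1S[k^2/h](z)\,z^{N-1}dz .
\]
We multiply by $rW^{1-n}$, integrate, and exchange the order of integration. Since $W^{1-n}$ is
increasing, $\int_0^zrW^{1-n}dr\le\frac12z^2W(z)^{1-n}$. Thus the left side of \eqref{hardy} is
at most
\[
\frac12\big\langle r^2W^{1-n},S[k^2/h]\big\rangle
=\frac{A\omega}2\int_0^1\frac{k^2}{h}\,T[r^2W^{1-n}]\,d\pi ,
\]
and the second inequality in \eqref{two} proves the claim. Estimate \eqref{main} follows from
\eqref{poh}, \eqref{nl} and \eqref{hardy}.
\end{proof}

\begin{cor}\label{CorU}
Let $n$ and $c$ be as in Theorem \ref{ThM}, with $n<2+1/s$.

{\rm (i)} If $\vartheta<1$, then \eqref{P} has at most one solution for each $K\ge0$.

{\rm (ii)} If $\vartheta\le1-\Lambda^{-2}$, then \eqref{P}, \eqref{C} has at most one solution
for each $\chi\ge0$ and $\tau\in\{0,1/\Lambda\}$.
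\end{cor}

\begin{proof}
Part (i) is immediate from \eqref{main}. In (ii), two different solutions must have different
values of $K$, so that $\tau=1/\Lambda$, $\chi>0$ and, say, $K_1>K_2>0$. Let $\V_i=\V[U_i]$. By
\eqref{C}, Bernoulli's inequality and \eqref{vol},
\[
\V_1-\V_2=\V_2\big((K_1/K_2)^\Lambda-1\big)\ge\Lambda\,\frac{\V_2}{K_2}\,(K_1-K_2)
>\Lambda(K_1-K_2).
\]
But \eqref{main} gives
$\V_1-\V_2=\int(k_1-k_2)\,d\pi\le(1-\vartheta)^{-1/2}(K_1-K_2)\le\Lambda(K_1-K_2)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThU}, cases {\rm (ii)--(iv)}]
Existence was proved in Section \ref{S4} for both values of $\tau$. In case (iv), we have
$\vartheta=0$ if $n\ge1$, and uniqueness for $n<1$ was also proved there.

If $n\ge2$, then $\gamma-s\le1$ and $\Lambda=1+(N+s)/(\gamma-s)>2$. So it is enough to check
that $\vartheta\le3/4$. In case (ii), $c<N+\gamma\le N+1=b$, whence
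$\vartheta\le(N+1)/8\le3/8$. In case (iii), $c\le N+s<b$, whence $\vartheta\le c/4<3/4$.
\end{proof}

\noindent{\bf Remark.} When $\vartheta<1$, formulas \eqref{main} and \eqref{dual} give
$\|U_1-U_2\|_{L^1(\RN)}\le C|K_1-K_2|$. Hence, for a fixed radius, the profile of toughness
$\kappa$ converges in $L^1$ to that of zero toughness with error $O(\kappa)$.

\section{Plane fractures with small mobility exponent}\label{S6}

Cases (iii) and (iv) contain case (i) when $n\ge2$ or $\mu=0$. It remains to consider
\[
N=1,\qquad s=1/2,\qquad 1\le n<2,\qquad 0<c\le3/2,
\]
and we assume this in the whole section. Since $\vartheta\to\infty$ as $n\to1$, we need another
argument. We shall compare the measures $\nu$ of \eqref{rep} in the metric of Thompson
\cite{Th}.

\subsection{An estimate on the shape of the profiles}

For $0<r<\rho\le1$ let $R_\rho(r)=M_\rho(r)/\phi_\rho(r)$, where
$M_\rho(r)=\int_r^\rho\phi_\rho\,dz$ as before. A change of variable gives
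\[
R_\rho(r)=(\rho-r)\,\psi(w),\qquad w=\frac{\rho-r}{\rho+r},\qquad
\psi(w)=\int_0^1\sqrt{(1-z)(1+wz)}\,dz ,
\]
and then $\partial_\rho R_\rho=\psi+w(1-w)\psi'$. We have $\psi(0)=2/3$ and
$0\le\psi'\le\frac12\int_0^1z\sqrt{1-z}\,dz=2/15$. It follows that
\begin{equation}\label{R}
\frac23\le\psi(w)\le\partial_\rho R_\rho\le\frac23+\frac2{15}(2w-w^2)\le\frac45 .
\end{equation}
In particular $R_\rho(r)$ increases with $\rho$.

\begin{lem}\label{Lshape}
Every solution of \eqref{P} satisfies $M_U\ge\xi R_1U$ on $(0,1)$, where $\xi=51/100$.
\end{lem}

\begin{proof}
Say that a positive function $g$ is $\lambda$-increasing if $g(x)\le\lambda g(x')$ whenever
$x\le x'$. Under products of functions, the constants $\lambda$ multiply.

Let $R=M_U/U$. Since $U$ decreases, $R(r)\le r'-r+R(r')$ for $r<r'$. Thus $r+R$ is
nondecreasing, and so is $r+\min(c,1)R$. As $c\le3/2$ and $n\ge1$, the function
$\F[U]/r=U^{1-n}(r+cR)$ is $\frac32$-increasing. The density $g=T\F[U]/\rho$ of $\nu$ is a
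positive superposition of its dilations, so $g$ is $\frac32$-increasing too.

Fix $r$. We drop the nonnegative contribution of the atom $K\delta_1$ and substitute
$x=R_\rho/R_1\in(0,1)$:
\[
M_U-\xi R_1U\ge\int_r^1\phi_\rho\,(R_\rho-\xi R_1)\,g\,d\rho
=R_1^{5/2}\int_0^1\sqrt x\,(x-\xi)H(x)\,dx ,
\]
where
\[
H=\frac{\sqrt{\rho+r}\;g(\rho)}{\sqrt{\psi(w)}\;\partial_\rho R_\rho}.
\]
By \eqref{R}, $H$ is $\lambda$-increasing with $\lambda=\frac32(\frac65)^{3/2}<2$. If
$H_*=\inf_{x>\xi}H$, then $H\le2H_*$ on $(0,\xi)$. So the last integral is at least
\[
H_*\Big(\int_\xi^1\sqrt x\,(x-\xi)\,dx-2\int_0^\xi\sqrt x\,(\xi-x)\,dx\Big)
=H_*\Big(\frac25-\frac23\,\xi-\frac4{15}\,\xi^{5/2}\Big).
\]
The last bracket is positive, because $\frac25-\frac23\xi=\frac3{50}$ and $\xi^{5/2}<\frac15$.
\end{proof}

\subsection{Contraction for the measures}

\begin{proof}[End of the proof of Theorem \ref{ThU}]
Let $(U_1,K_1)$ and $(U_2,K_2)$ solve \eqref{P}, \eqref{C} with the same $\chi$ and $\tau$, and
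let $\nu_1,\nu_2$ be their measures.

(1) If $\chi=0$ and $n\ge4/3$, then $K_1=K_2=0$ and $\vartheta\le27/32$, so that Corollary
\ref{CorU}(i) applies. In the other cases $U_1\asymp U_2$. Indeed, both functions are comparable
to $\phi_1$ if $\chi>0$, and to $(1-r)^{3/2}$ if $\chi=0$ and $n<4/3$, by Corollary
\ref{CorTip}. Then $\F[U_1]\asymp\F[U_2]$, and there is a least $L\ge0$ such that
\begin{equation}\label{thom}
e^{-L}\nu_2\le\nu_1\le e^L\nu_2 .
\end{equation}
We suppose that $L>0$ and look for a contradiction.

(2) We join $\nu_2$ to $\nu_1$ by the standard geodesic of this metric, cf.\ \cite{Nu}:
\[
\nu^\theta=\frac{\sinh(\theta L)\,\nu_1+\sinh((1-\theta)L)\,\nu_2}{\sinh L}
=e^{\theta L}\,\frac{\nu_1-e^{-L}\nu_2}{2\sinh L}
+e^{-\theta L}\,\frac{e^L\nu_2-\nu_1}{2\sinh L},\qquad0\le\theta\le1.
\]
Let $W=\int\phi_\rho\,d\nu^\theta$. The first expression and Lemma \ref{Lshape} show that
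$M_W\ge\xi R_1W$. The second one and \eqref{thom} show that
$\partial_\theta\nu^\theta=\zeta\,\nu^\theta$ with $|\zeta|\le L$.

Fix $\theta$ and $r\in(0,1)$. Let $\mathbb E$ denote the mean with respect to the probability
measure $\phi_\rho(r)\,d\nu^\theta(\rho)/W(r)$ on $(r,1]$, and put
\[
X(\rho)=\frac{R_\rho(r)W(r)}{M_W(r)},\qquad \eta=\frac{cM_W(r)}{rW(r)+cM_W(r)}\in(0,1).
\]
Then $\mathbb EX=1$ and $0\le X\le1/\xi$. Moreover $\partial_\theta\log W=\mathbb E\zeta$ and
$\partial_\theta\log M_W=\mathbb E(\zeta X)$. Since $\F[W]=rW^{-n}(rW+cM_W)$, we obtain
\[
\partial_\theta\log\F[W]=-\mathbb E\big[\zeta\,(n-1+\eta-\eta X)\big].
\]
A convex function of $X$ lies below its chord over $[0,1/\xi]$. Therefore
\begin{align*}
\mathbb E\,|n-1+\eta-\eta X|&\le(1-\xi)(n-1+\eta)+\xi\,|n-1+\eta-\eta/\xi|\\
&=\max\big\{n-1,\ 2(1-\xi)\eta-(2\xi-1)(n-1)\big\}\le\varrho ,
\end{align*}
where $\varrho=\max(n-1,\,49/50)<1$.

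(3) Integrating in $\theta$, we get $|\log(\F[U_1]/\F[U_2])|\le\varrho L$ on $(0,1)$. As $T$
preserves order, the densities of $\nu_1$ and $\nu_2$ satisfy \eqref{thom} with $\varrho L$ in
place of $L$. Also $|\log(\V[U_1]/\V[U_2])|\le L$ by \eqref{thom}. So, by \eqref{C}, the atoms
satisfy \eqref{thom} with $\tau L$ in place of $L$. Since $\max(\varrho,\tau)<1$, this
contradicts the minimality of $L$. Hence $\nu_1=\nu_2$ and $U_1=U_2$.
\end{proof}

\section{A more general Fractional Thin Film Equation}\label{S7}

The power transformation of \cite{STV} extends case (iv) of Theorem \ref{ThU} to
\[
z_t=\nabla\cdot(z^{\widehat m}\,\nabla\laps z^{\widehat n}),\qquad
\widehat n>0,\quad \widehat m+\widehat n>1. \tag{TG}\label{TG}
\]
Its source-type solutions have the form $z=t^{-N\widehat\beta}Z(xt^{-\widehat\beta})$, where
$1/\widehat\beta=N(\widehat m+\widehat n-1)+2+2s$. We understand profiles as in Definition
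\ref{def}, with pressure $\laps Z^{\widehat n}$, mobility $Z^{\widehat m}$ and the zero
toughness condition $Z^{\widehat n}=o((a-|y|)^s)$.

\begin{cor}
Let $N\ge1$. If $\widehat m<1+\widehat n(1+1/s)$, then \eqref{TG} has exactly one such profile
of each positive volume. Otherwise it has none.
\end{cor}

\begin{proof}
The integrated equation is $\nabla\laps Z^{\widehat n}=-\widehat\beta\,yZ^{1-\widehat m}$ in
$B_a$. Put
\[
n=\frac{\widehat m+\widehat n-1}{\widehat n}>0,\qquad
\Phi=(\beta/\widehat\beta)^{1/n}Z^{\widehat n},
\]
with $\beta$ given by \eqref{ansatz} for $\mu=0$. The equation becomes
$\nabla\laps\Phi=-\beta y\,\Phi^{1-n}$, and the condition on $\widehat m$ becomes $n<2+1/s$. By
Theorems \ref{ThE} and \ref{ThU}(iv), there is exactly one profile of each radius $a$ if this
condition holds, and none if it fails. By scaling, the volume of $Z$ is a positive constant
times $a^{N+\gamma/\widehat n}$.
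\end{proof}

\section{Appendix: The pressure of a Barenblatt profile}

Getoor's formula \cite{Ge}, see also \cite{Dy}, states that for $N\ge1$ and $0<s<1$
\[
\laps\phi_1=A:=\frac{4^s\,\Gamma(1+s)\,\Gamma(N/2+s)}{\Gamma(N/2)}\qquad\text{in }B_1 .
\]
For $|x|>1$ we have $\laps\phi_1(x)=-C\int\phi_1(y)|x-y|^{-N-2s}dy$. This is $O((|x|-1)^{-s})$
near the sphere, because $\phi_1\in C^s(\RN)$, and $O(|x|^{-N-2s})$ at infinity. So these values
define a function $q_1\in L^1(\RN)$.

Let us check that the distribution $\laps\phi_1$ has no part concentrated on the sphere. Let
$J_\ve$ be a standard mollifier supported in $B_\ve$. Where $\big||x|-1\big|>\ve$ we have
$\laps(\phi_1*J_\ve)=q_1*J_\ve$. At every point, since $\laps J_\ve$ has integral zero,
\[
|\laps(\phi_1*J_\ve)|\le[\phi_1]_{C^s}\int|y|^s\,|\laps J_\ve(y)|\,dy=C\ve^{-s}.
\]
The remaining shell has measure $O(\ve)$. Therefore $\laps(\phi_1*J_\ve)\to q_1$ in $L^1(\RN)$,
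and $\laps\phi_1=q_1$. Formula \eqref{pair} follows by testing $\laps U$ against
$\phi_\rho*J_\ve$, which converges uniformly to $\phi_\rho$.

\section*{Comments and open problems}

We close with some points that our theorems do not cover.

\noindent$\bullet$ As in \cite{IM}, the profiles are assumed to be symmetric and positive in a
ball. We do not know whether other self-similar solutions exist.

\noindent$\bullet$ For some of the parameters in Theorem \ref{ThE}, such as $N=2$ with $n$ close
to $1$ and $\mu=\mu_*$, we have proved existence but not uniqueness.

\noindent$\bullet$ We have not studied whether the solutions found here attract the general
solutions of \eqref{TF} for large times. Is there an evolution version of \eqref{main}?

\end{document}
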